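\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\R}{\mathbb{R}}

\title{\bf On the Concentration Conjecture of Cantrell, Cosner and Lou for a Semilinear Elliptic Equation with Large Advection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the positive steady-state of a logistic equation with large advection along the gradient of a resource function $m$. Cantrell, Cosner and Lou conjectured that it concentrates exactly at the positive local maxima of $m$. In higher dimensions this was known under sign conditions on $\Delta m$ at the saddle points and on the normal derivative of $m$. We remove both conditions and prove the conjecture for a class of $m$ containing all Morse functions. We then show that the conjecture is false in general, in every dimension $N\ge2$: for an explicit polynomial $m$, almost the whole population gathers at a critical point which is not a local maximum. When $m$ has finitely many critical values and summits, we give a necessary and sufficient condition for exponential decay away from the maxima. Limiting profiles are found at interior, boundary and degenerate maxima, also for a related competition system.\\
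Math. Subj. class: 35B25 (35B40 35J61 92D25)
\end{abstract}

\section{Introduction}

A species which diffuses and also moves toward better habitat can be described by the model of Belgacem and Cosner \cite{BC},
\begin{equation}\label{model}
\left\{
\begin{array}{ll}
u_t=\nabla\cdot(d\nabla u-\alpha u\nabla m)+u(m-u) & \text{in }\Omega\times(0,\infty),\\
d\frac{\partial u}{\partial\nu}-\alpha u\frac{\partial m}{\partial\nu}=0 & \text{on }\partial\Omega\times(0,\infty).
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^N$ is a bounded smooth domain with outer normal $\nu$, $u$ is the density, $m(x)$ is the growth rate, $d>0$ is fixed, and $\alpha$ is the strength of the directed movement. Our standing assumption is
\begin{description}
\item[(H1)] $m\in C^3(\Ob)$ and $\max_{\Ob}m>0$.
\end{description}
For large $\alpha$ there is then exactly one positive steady-state, and it attracts all nonnegative nonzero solutions \cite{BC,CL2}. From now on $u=u_\alpha$ denotes this steady-state. Its shape is the subject of the following conjecture of Cantrell, Cosner and Lou \cite{CCL,L}, in the form given in \cite{Lam1}.

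\begin{conjecture}\label{conj}
As $\alpha\to\infty$, the concentration set of $u$ is exactly the set of positive local maximum points of $m$.
\end{conjecture}

The basic result in higher dimensions is due to Lam, and uses three hypotheses.
\begin{description}
\item[(H2)] $\partial m/\partial\nu\le0$ on $\partial\Omega$.
\item[(H3)] The local maximum points of $m$ are finite in number, strict and interior.
\item[(H4)] $\Delta m>0$ at every other zero of $\nabla m$ in $\Ob$.
\end{description}

\begin{theorem}[Lam \cite{Lam1}]\label{lam}
If $x_0\in\Omega$ is a positive strict local maximum point, then $\liminf_{\alpha\to\infty}\sup_Bu\ge m(x_0)$ for each ball $B$ centered at $x_0$. Under \textup{(H2)--(H4)}, $u$ tends to zero exponentially in $\alpha$ on every compact set containing no positive local maximum point.
\end{theorem}

At nondegenerate interior maxima the limiting profile is a Gaussian of height $2^{N/2}m(x_0)$. This was shown in \cite{CL,Lam1} in special cases, and for peaks of different heights by Lam and Ni \cite{LN} when $N=1$ and by Lam \cite{Lam2} for all $N$; see also \cite{CLL}. Resource functions with flat parts are studied in \cite{LN2}. To our knowledge, the results on the conjecture for $N\ge2$ all retain conditions of the type (H2) and (H4), as does the later work \cite{KW} on a related model. These conditions are not generic. For example, (H4) excludes the saddle $x_1^2-2x_2^2$ and all small perturbations of it.

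In this paper we remove (H2) and (H4), and we determine how far the conjecture is true.

Open sets, neighborhoods, boundaries $\partial\cO$ of open sets $\cO$, and local maxima are understood relative to $\Ob$. Local maxima need not be strict. The \emph{critical set} of $m$ is the compact set
\[
\cC=\{x\in\Omega:\nabla m=0\}\cup\{x\in\partial\Omega:\nabla m=t\nu\text{ for some }t\ge0\}.
\]
A \emph{summit} is a nonempty compact set $S\subset\Ob$ on which $m$ has a constant value $m(S)$, its height, such that $m<m(S)$ on $\cO\setminus S$ for some neighborhood $\cO$ of $S$. Thus a summit may be a strict local maximum point, a ridge or a plateau. Let $\fM$ be the union of the summits of positive height. The proof of the first part of Theorem \ref{lam} applies to any summit $S$ and any neighborhood $\cO$ of it, and gives
\begin{equation}\label{lower}
\liminf_{\alpha\to\infty}\sup_{\cO}u\ge m(S).
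\end{equation}
So the question is whether $u$ vanishes elsewhere. We are mainly concerned with the following property:
\begin{equation}\label{decay}
\begin{array}{c}
\text{for each compact }K\subset\Ob\setminus\fM\text{ there is }\gamma>0\text{ such that}\\
u\le e^{-\gamma\alpha}\text{ on }K\text{ for all large }\alpha .
\end{array}
\end{equation}

\begin{definition}
A point $x_0\in\Ob$ is a transit point if it has a neighborhood with $C^1$ coordinates, centered at $x_0$ and ranging over $Q=(-r,r)^N$ or $Q=(-r,r)^{N-1}\times[0,r)$, with the following property. For one of the coordinate directions, the restriction of $m$ to each maximal segment of $Q$ in that direction has no local maximum point.
\end{definition}

\begin{theorem}\label{main1}
If every point of $\{m\ge0\}$ is a transit point or belongs to a summit, then \eqref{decay} holds.
\end{theorem}

Under this hypothesis $\fM$ is the set of all positive local maximum points, so \eqref{lower} and \eqref{decay} give Conjecture \ref{conj}. The hypothesis is easy to check.

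\begin{corollary}\label{cor}
Theorem \ref{main1} applies in each of the following cases.
\begin{enumerate}
\item[(i)] $\cC$ is finite, and at each $x_0\in\cC$ which is not a local maximum point:
\begin{itemize}
\item if $x_0\in\Omega$, then $D^2m(x_0)$ has a positive eigenvalue or a kernel of dimension at most one;
\item if $x_0\in\partial\Omega$, then the Hessian of $m|_{\partial\Omega}$ at $x_0$ has a positive eigenvalue or is nondegenerate.
\end{itemize}
\item[(ii)] \textup{(H2)}, \textup{(H3)} and \textup{(H4)} hold.
\end{enumerate}
\end{corollary}

Case (i) includes all Morse functions on the manifold with boundary $\Ob$. Hence the conjecture holds for an open dense set of functions satisfying (H1). In one dimension $u$ vanishes away from the maxima with no hypothesis beyond (H1). The case of a positive $m$ with finitely many critical points is in \cite{CCL}.

\begin{theorem}\label{main2}
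If $N=1$, then $u\to0$ locally uniformly outside the closure of the set of positive local maximum points of $m$.
\end{theorem}

In every other dimension the conjecture is false.

\begin{theorem}\label{main3}
Let $N\ge2$, $d=1$, $\Omega=B_2(0)$, and
\[
m(x,y,z)=1+x^{25}-x^{26}-x^4y^2-y^4-|z|^2,\qquad (x,y,z)\in\R\times\R\times\R^{N-2}.
\]
Then \textup{(H1)--(H3)} hold, and $\cC$ consists of a nondegenerate maximum point and of the origin, which is not a local maximum point. As $\alpha\to\infty$:
\begin{enumerate}
\item[(i)] $\liminf\sup_Bu\ge1$ for every ball $B$ centered at the origin;
\item[(ii)] $u/\int_\Omega u$ converges weakly to the Dirac mass at the origin;
\item[(iii)] $\|u\|_{L^\infty(\Omega)}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{remark}
For other values of $d$, multiply $m$ by $d$. The proof of (i) also works when $|z|^2$ is replaced by a sum in which each $z_i$ contributes a positive multiple of $z_i^2$ or of $z_i^4$. Thus every Hessian excluded at interior points in Corollary \ref{cor}(i) occurs in a counterexample.
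\end{remark}

Near the origin the population is held in a chamber whose only uphill exit is a long thin channel. Polynomials of the form $x^q-x^{2p}y^2-y^{2k}$ were used by Journ\'e and Tr\'epreau \cite{JT} to construct hypoelliptic systems of complex vector fields which are not subelliptic; see also \cite{DH}. The linear estimate \eqref{small} below is an instance of their phenomenon. What is new in Theorem \ref{main3} is its consequence for \eqref{model}.

The next theorem shows that such trapping is the only obstruction. For an open set $\cO\subset\Ob$ let
\[
\sigma_\alpha(\cO)=\inf_\xi\frac{\int e^{\alpha m/d}(d|\nabla\xi|^2-m\xi^2)}{\int e^{\alpha m/d}\xi^2},
\]
where $\xi\not\equiv0$ is Lipschitz with compact support in $\cO$. This is the principal eigenvalue of the linearization of \eqref{model} at zero when individuals leaving $\cO$ are lost.

\begin{theorem}\label{main4}
Suppose that $m$ has finitely many summits of nonnegative height, and let $\cC'$ be the set of points of $\cC$ lying in none of them.
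\begin{enumerate}
\item[(i)] If $u\to0$ locally uniformly in $\Ob\setminus\fM$, then every compact subset of $\cC'$ has a neighborhood $\cO$ with $\liminf_{\alpha\to\infty}\sigma_\alpha(\cO)\ge0$.
\item[(ii)] Let $m(\cC)$ have measure zero. If every compact subset of $\cC'$ has a neighborhood $\cO$ with $\liminf_{\alpha\to\infty}\sigma_\alpha(\cO)>0$, then \eqref{decay} holds.
\item[(iii)] Let $m(\cC)$ be finite. Then \eqref{decay} holds if and only if every compact subset of $\cC'$ has a neighborhood $\cO$ with $\sigma_\alpha(\cO)\ge-e^{-\gamma\alpha}$ for some $\gamma>0$ and all large $\alpha$.
\end{enumerate}
\end{theorem}

By Sard's theorem, $m(\cC)$ has measure zero whenever $m\in C^N(\Ob)$.

We turn to the profile of $u$, allowing degenerate maxima and maxima on the boundary.

\begin{definition}\label{type}
Let $a=(a_1,\dots,a_N)$ with $a_i>0$, and put $|a|=\sum a_i$. A local maximum point $x_0$ has type $a$ if there are $C^1$ coordinates $y$ centered at $x_0$, ranging over a neighborhood of $0$ in $\Sigma=\R^N$ or $\Sigma=\{y_N\ge0\}$, in which $H=m(x_0)-m$ satisfies
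\[
H=(1+o(1))P,\qquad \sum_ia_iy_i\,\partial_iH=(1+o(1))P\qquad\text{as }y\to0 .
\]
Here $P$ is continuous on $\Sigma$, positive away from $0$, and $P(t^{a_1}y_1,\dots,t^{a_N}y_N)=tP(y)$ for $t>0$.
\end{definition}

\begin{theorem}\label{main5}
Assume \eqref{decay}. Suppose that $\fM=\{x_1,\dots,x_n\}$ and that $x_j$ has type $a^j$. Let $B_j$ be small disjoint balls centered at the $x_j$. Then
\[
\lim_{\alpha\to\infty}\Big\|u-\sum_j2^{|a^j|}m(x_j)\,e^{\alpha[m-m(x_j)]/d}\,\mathbf 1_{B_j}\Big\|_{L^\infty(\Omega)}=0 .
\]
In particular, $u$ is bounded uniformly in $\alpha$.
\end{theorem}

\begin{remark}
At a nondegenerate interior maximum $a=(\frac12,\dots,\frac12)$, and the factor is the familiar $2^{N/2}$. At a boundary maximum with $\partial m/\partial\nu>0$ which is nondegenerate for $m|_{\partial\Omega}$, we have $a=(\frac12,\dots,\frac12,1)$, and the factor is $2^{(N+1)/2}$. So the profile is determined for generic $m$. If $H=\sum y_i^{2k_i}$, the factor is $2^{\sum1/(2k_i)}$. Theorem \ref{main3}(iii) shows that \eqref{decay} cannot be omitted.
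\end{remark}

The same method applies to the competition system of \cite{CCL,CL},
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
U_t=\nabla\cdot(d_1\nabla U-\alpha U\nabla m)+U(m-U-V)&\text{in }\Omega\times(0,\infty),\\
V_t=d_2\Delta V+V(m-U-V)&\text{in }\Omega\times(0,\infty),\\
d_1\frac{\partial U}{\partial\nu}-\alpha U\frac{\partial m}{\partial\nu}=\frac{\partial V}{\partial\nu}=0&\text{on }\partial\Omega\times(0,\infty).
\end{array}\right.
\end{equation}
When $\int_\Omega m>0$, let $\theta$ be the unique positive solution of $d_2\Delta\theta+\theta(m-\theta)=0$ with the Neumann condition. The next result extends the description of coexistence states in \cite{CL,Lam1,LN,Lam2}.

\begin{theorem}\label{main6}
Let $\int_\Omega m>0$, and assume the hypotheses of Theorem \ref{main5} with $d=d_1$. For any positive steady-states $(U_\alpha,V_\alpha)$ of \eqref{system}, as $\alpha\to\infty$ we have $V_\alpha\to\theta$ in $C^{1+\beta}(\Ob)$ for every $\beta\in(0,1)$, and
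\[
\Big\|U_\alpha-\sum_j2^{|a^j|}\big(m(x_j)-\theta(x_j)\big)^+e^{\alpha[m-m(x_j)]/d_1}\,\mathbf 1_{B_j}\Big\|_{L^\infty(\Omega)}\to0 .
\]
\end{theorem}

The upper solutions of \cite{Lam1} are functions of $m$, and this is where (H2) and (H4) are needed. We work instead with the half-relaxed limit, in the sense of Barles and Perthame \cite{BP}, of $-\alpha^{-1}\log u$. If \eqref{decay} fails, we look at the zeros of this limit outside $\fM$ at which $m$ is smallest. Near them, weighted energy estimates of Agmon type \cite{Ag} force a local eigenvalue to be small.

Section \ref{sec:2} contains the proofs of Theorems \ref{main1}, \ref{main2} and \ref{main4}. The counterexample is treated in Section \ref{sec:3} and the profiles in Section \ref{sec:4}. Section \ref{sec:5} lists what remains open. Two auxiliary lemmas and Corollary \ref{cor} are proved in the appendices.

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main4}}\label{sec:2}

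Dividing $u$ and $m$ by $d$ reduces the steady-state problem to the case $d=1$, which we assume from now on. The letters $C,c$ denote positive constants independent of $\alpha$, and $\alpha$ is always large. Put $L=\Delta+\alpha\nabla m\cdot\nabla$. The function $w=e^{-\alpha m}u$ satisfies $Lw+(m-u)w=0$ with the Neumann condition, that is,
\begin{equation}\label{weak}
\int_\Omega e^{\alpha m}\nabla w\cdot\nabla\zeta=\int_\Omega e^{\alpha m}(m-u)w\zeta\qquad\text{for all Lipschitz }\zeta .
\end{equation}
Taking $\zeta=\xi^2/w$ gives
\begin{equation}\label{picone}
\int_\Omega e^{\alpha m}\big(|\nabla\xi|^2+(u-m)\xi^2\big)=\int_\Omega e^{\alpha m}w^2|\nabla(\xi/w)|^2\ge0 .
\end{equation}
Consequently
\begin{equation}\label{necessary}
\sup_{\cO}u\ge-\sigma_\alpha(\cO)\qquad\text{for every open }\cO .
\end{equation}
If $\xi$ is a fixed cutoff function with $\xi=1$ near a summit $S$ and with support close to $S$, the quotient defining $\sigma_\alpha$ tends to $-m(S)$. This proves \eqref{lower}.

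We shall use the local maximum estimate in the following form. Let $p>1$ and $k\ge0$. Suppose $z\ge0$ is a Lipschitz weak solution of $-Lz\le C_0(z+k)$ in $B_{1/\alpha}(x)\cap\Omega$, with the Neumann condition on $\partial\Omega$. Then
\begin{equation}\label{local}
z(x)\le C\Big(\alpha^N\int_{B_{1/\alpha}(x)\cap\Omega}z^p\Big)^{1/p}+Ck\alpha^{-2},
\end{equation}
where $C$ depends only on $C_0,p,m,\Omega$. Indeed, $e^{\alpha m}$ varies by a bounded factor on this ball, so after a dilation by $\alpha$ this is \cite[Theorem 8.17]{GT}. Near $\partial\Omega$ one first flattens the boundary and reflects. The estimate holds for $w$ with $k=0$, and therefore also for $u$.

Define
\[
\phi(x)=\liminf_{\alpha\to\infty,\ x'\to x}\Big(-\frac1\alpha\log u_\alpha(x')\Big),\qquad x\in\Ob .
\]
This function is lower semicontinuous and may take the value $+\infty$. For a compact set $K$ and a continuous function $\Psi$, compactness gives
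\begin{equation}\label{upper}
\limsup_{\alpha\to\infty}\frac1\alpha\log\max_K\big(ue^{-\alpha\Psi}\big)\le-\min_K(\phi+\Psi).
\end{equation}
In particular, \eqref{decay} holds as soon as $\phi>0$ on $\Ob\setminus\fM$, and then $\phi>0$ on each compact subset of $\Ob\setminus\fM$ with a positive lower bound. Conversely, \eqref{decay} implies $\phi>0$ off the closure of $\fM$.

\begin{lemma}\label{apriori}
We have $\|u\|_{L^2}\le C$, $u\le C\alpha^{N/2}$ and $u\le\alpha^{-1}e^{\alpha m}$. Hence $\phi\ge\max\{0,-m\}$. Moreover, $\phi>0$ on every summit of height zero.
\end{lemma}

\begin{proof}
Taking $\zeta=1$ in \eqref{weak} gives $\int u^2=\int mu$, so $\|u\|_{L^2}\le C$. Then \eqref{local} gives the second bound. Where $w>1/\alpha$ we have $u>e^{\alpha m}/\alpha>m$, so the choice $\zeta=(w-1/\alpha)^+$ shows that $w\le1/\alpha$.

Let $S$ be a summit of height zero. Choose a cutoff function $\chi$, equal to $1$ near $S$, such that $m\le0$ on $\operatorname{supp}\chi$ and $m<0$ on $\operatorname{supp}\nabla\chi$. By \eqref{picone} with $\xi=\chi w$,
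\[
\int\chi^2u^3\le\int e^{\alpha m}(u-m)\chi^2w^2\le\int e^{\alpha m}w^2|\nabla\chi|^2\le Ce^{-c\alpha}.
\]
By \eqref{local}, $u$ is exponentially small near $S$.
\end{proof}

Besides $\sigma_\alpha$ we use
\[
\lambda_\alpha(\cO)=\inf_\xi\frac{\int e^{\alpha m}|\nabla\xi|^2}{\int e^{\alpha m}\xi^2},
\]
with the same class of $\xi$. Neither quantity decreases when $\cO$ shrinks. The following lemma is proved in Appendix A.

\begin{lemma}\label{hardy}
\textup{(i)} Every point outside $\cC$ has a neighborhood $\cO$ with $\lambda_\alpha(\cO)\ge c\alpha^2$.

\textup{(ii)} Every compact set of transit points has a neighborhood $\cO$ with $\lambda_\alpha(\cO)\to\infty$.
\end{lemma}

The key step is to bound these eigenvalues from above near a minimum of a perturbation of $\phi$.

\begin{lemma}\label{key}
Let $0<\kappa<1$, $q\in C^1(\Ob)$ and $\Phi=\phi+\kappa m+q$. Suppose that $x_1\in\cO$ minimizes $\Phi$ over $\overline\cO$, that $\Phi(x_1)<\infty$, and that $\Phi>\Phi(x_1)$ on $\partial\cO$. Then the following hold along some sequence $\alpha\to\infty$.
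\begin{enumerate}
\item[(i)] $\lambda_\alpha(\cO)\le C_\kappa\big(1+\alpha^2\sup_\cO|\nabla q|^2\big)$, where $C_\kappa$ depends only on $\kappa$ and $m$.
\item[(ii)] If $\kappa=\frac12$ and $\nabla q=0$ in $\cO$, then
$\sigma_\alpha(\cO)\le e^{-\epsilon\alpha}-e^{-\alpha(\phi(x_1)+o(1))}$ for some $\epsilon>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Phi_1=\Phi(x_1)$. For small $\epsilon>0$, the set $\overline\cO\cap\{\Phi\le\Phi_1+2\epsilon\}$ is a compact subset of $\cO$. Let $0\le\chi\le1$ be smooth, compactly supported in $\cO$, and equal to $1$ near this set. Put
\[
p=\frac1{1-\kappa},\qquad f=ue^{-\alpha(\kappa m+q)},\qquad\eta=\chi e^{-p\alpha q/2},\qquad\xi=\eta w^{p/2}.
\]
Then $e^{\alpha m}\xi^2=\chi^2f^p$. By \eqref{upper},
\[
f\le e^{-\alpha(\Phi_1-o(1))}\ \text{ on }\overline\cO,\qquad f\le e^{-\alpha(\Phi_1+\epsilon)}\ \text{ on }\operatorname{supp}\nabla\chi .
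\]
Choose a sequence $\alpha\to\infty$ and points $x_\alpha\to x_1$ with $u(x_\alpha)=e^{-\alpha(\phi(x_1)+o(1))}$. Apply \eqref{local} at $x_\alpha$ with the exponents $p$ and $p+1$. Together with the bounds on $f$, this gives
\begin{equation}\label{mass}
\frac{\int f^p|\nabla\chi|^2}{\int\chi^2f^p}\le e^{-\epsilon\alpha},\qquad
\frac{\int u\chi^2f^p}{\int\chi^2f^p}\ge e^{-\alpha(\phi(x_1)+o(1))} .
\end{equation}

Now take $\zeta=\eta^2w^{p-1}$ in \eqref{weak}. With $z=w^{p/2}$ we obtain
\[
\int e^{\alpha m}\Big(\frac{4(p-1)}{p^2}\eta^2|\nabla z|^2+\frac4p\,\eta z\nabla\eta\cdot\nabla z\Big)=\int e^{\alpha m}(m-u)\xi^2 .
\]
Young's inequality yields
\begin{align*}
\int e^{\alpha m}|\nabla\xi|^2&\le C_\kappa\int e^{\alpha m}w^p\big(\eta^2+|\nabla\eta|^2\big)\\
&\le C_\kappa'\int f^p\big(\chi^2+|\nabla\chi|^2+\alpha^2\chi^2|\nabla q|^2\big),
\end{align*}
and (i) follows from \eqref{mass}. In case (ii) we have $p=2$, and the identity above reads
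\[
\int e^{\alpha m}\big(|\nabla\xi|^2-m\xi^2\big)=\int f^2|\nabla\chi|^2-\int u\chi^2f^2 .
\]
So (ii) also follows from \eqref{mass}.
\end{proof}

\begin{lemma}\label{regular}
Let $G\in C^1(\R)$ with $0<G'<1$. Every local minimum point of $\phi+G(m)$ at which $\phi$ is finite belongs to $\cC$.
\end{lemma}

\begin{proof}
Suppose $x_1\notin\cC$ is such a point. Apply Lemma \ref{key}(i) with
\[
\kappa=G'(m(x_1)),\qquad q=G(m)-\kappa m+|x-x_1|^2,\qquad\cO=B_r(x_1)\cap\Ob .
\]
As $r\to0$ we have $\sup_\cO|\nabla q|\to0$, while Lemma \ref{hardy}(i) gives $\lambda_\alpha(\cO)\ge c\alpha^2$ with $c$ independent of $r$. This is a contradiction for small $r$.
\end{proof}

We next locate the place where Lemma \ref{key} will be used.

\begin{lemma}\label{lowest}
Suppose \eqref{decay} fails, so that $Z=\{\phi=0\}\setminus\fM$ is nonempty. Let $m_*=\inf_Zm$ and $K=\overline Z\cap\{m=m_*\}$. Then $m_*\ge0$, and $K$ is a nonempty compact subset of $Z$ which meets no summit.

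Let $\cO$ be a neighborhood of $K$ with $\partial\cO\cap\fM=\emptyset$. There is $\epsilon>0$ such that
\begin{equation}\label{bdry}
\phi+G(m)>G(m_*)\quad\text{on }\partial\cO
\end{equation}
for every strictly increasing function $G$ whose oscillation on $m(\Ob)$ is less than $\epsilon$.
\end{lemma}

\begin{proof}
The set $K$ is nonempty and compact, and $\phi=0$ on it. Suppose a point of $K$ lay in a summit $S$ of positive height. The nearby points of $Z$ lie outside $S$, so they would satisfy $m<m(S)=m_*$, which is impossible. Thus $K\subset Z$. By Lemma \ref{apriori}, $m_*\ge0$ and $K$ meets no summit of height zero.

A zero of $\phi$ on $\partial\cO\cap\{m\le m_*\}$ would belong to $Z$, hence to $K\subset\cO$. So there is none, and $\phi\ge\epsilon>0$ on this compact set. This gives \eqref{bdry} where $m\le m_*$. Where $m>m_*$ it follows from $\phi\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
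Suppose \eqref{decay} fails. The set $K$ of Lemma \ref{lowest} then consists of transit points. Transit points form an open set which is disjoint from $\fM$. By Lemma \ref{hardy}(ii), $K$ has a neighborhood $\cO$ with $\overline\cO\cap\fM=\emptyset$ and $\lambda_\alpha(\cO)\to\infty$. For small fixed $\kappa>0$, the function $\phi+\kappa m$ equals $\kappa m_*$ on $K$, and it is larger on $\partial\cO$ by \eqref{bdry}. Lemma \ref{key}(i) with $q=0$ shows that $\lambda_\alpha(\cO)$ is bounded along a sequence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The flux $J=-e^{\alpha m}w'$ vanishes on $\partial\Omega$ and satisfies $J'=u(m-u)$. Hence $|J|\le C$ by Lemma \ref{apriori}. Suppose that $\alpha_n\to\infty$, $x_n\to x_0$ and $u_{\alpha_n}(x_n)\ge\epsilon>0$, where $I=(x_0-2r,x_0+2r)\cap\Ob$ contains no positive local maximum point. Lemma \ref{apriori} gives $m(x_n)>0$ for large $n$.

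On the component of $I\cap\{m>0\}$ containing $x_n$, the function $m$ has no local maximum. It therefore increases strictly as we move from $x_n$ in one of the two directions, up to the end of the component. This end is not a zero of $m$, and it is not a point of $I\cap\partial\Omega$, which would be a local maximum point. After passing to a subsequence and reflecting, $m$ is thus strictly increasing on $[x_n,x_0+2r)$ for all $n$, and hence on $[x_0,x_0+2r)$. Integrating $w'=-Je^{-\alpha m}$ and using $u\le C\alpha^{1/2}$, we get
\[
u_{\alpha_n}(x_n)\le C\alpha_n^{1/2}e^{-\alpha_n[m(x_n+r)-m(x_n)]}+C\int_0^re^{-\alpha_n[m(x_n+t)-m(x_n)]}\,dt .
\]
The right side tends to zero by dominated convergence, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Since $\fM$ is closed, part (i) and the necessity in (iii) follow from \eqref{necessary}.

Suppose now that $m(\cC)$ has measure zero and that \eqref{decay} fails. Take $K$ from Lemma \ref{lowest}, and a neighborhood $\cO$ of $K$ whose closure meets no summit of nonnegative height. If $m(\cC)$ is finite, we also arrange that $m=m_*$ on $\cC\cap\overline\cO$.

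Because $m(\cC)$ is a compact null set, there is $G\in C^1(\R)$ with $0<G'\le\frac12$, with $G'=\frac12$ near $m(\cC)$, and with oscillation so small that \eqref{bdry} holds. The minimum of $\phi+G(m)$ over $\overline\cO$ is at most $G(m_*)$. It is therefore attained on a compact set $K'\subset\cO$, and $K'\subset\cC'$ by Lemma \ref{regular}.

Let $\cO'\subset\cO$ be any neighborhood of $K'$ on which $G'(m)=\frac12$, and let $x_1\in K'$. Lemma \ref{key}(ii), with $q=G(m)-m/2$, gives
\[
\sigma_\alpha(\cO')\le e^{-\epsilon\alpha}-e^{-\alpha(\phi(x_1)+o(1))}
\]
along a sequence. Since $\cO'$ can be taken arbitrarily small, this contradicts the hypothesis of (ii). In case (iii) we have $m(x_1)=m_*$, and so $\phi(x_1)=0$. Then $\sigma_\alpha(\cO')\le-e^{-o(\alpha)}$ along a sequence, which contradicts the condition in (iii).
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec:3}

Write $X=(x,y,z)$ and $\Pi=x^4y^2+y^4+|z|^2$. Since $m_y=-2y(x^4+2y^2)$, the only zeros of $\nabla m$ are $0$ and $X_*=(\frac{25}{26},0,0)$. The latter is a nondegenerate maximum point with $m(X_*)>1$. The origin is not a local maximum point, because $m(x,0,0)>1$ for $0<x<1$. Next,
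\[
X\cdot\nabla m=25x^{25}-26x^{26}-6x^4y^2-4y^4-2|z|^2 .
\]
This is negative if $x\notin[0,1]$. If $x\in[0,1]$ and $|X|=2$, then $25x^{25}-26x^{26}\le1$, while $4y^4+2|z|^2\ge2(y^2+|z|^2)-\frac14>1$. Thus $\partial m/\partial\nu<0$ on $\partial\Omega$, and $\cC=\{0,X_*\}$. Note also that $m>1$ forces $|x|,|y|,|z|<1$, so $m\le1$ on $\partial\Omega$.

\begin{proof}[Proof of (i)]
Let $\psi=\chi_0(\alpha^{1/25}x)\chi_1(y,z)$. Here $\chi_0$ is a cutoff function equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and $\chi_1$ is a cutoff function equal to $1$ near $0$. The support of $\chi_1$ is taken so small that $\operatorname{supp}\psi\subset B\cap\Omega$ for large $\alpha$. Put $\rho=e^{\alpha(m-1)}$, so that $\rho\le Ce^{-\alpha\Pi}$ on $\operatorname{supp}\psi$. The dilation
\[
T_\alpha(x,y,z)=(\alpha^{-1/8}x,\ \alpha^{-1/4}y,\ \alpha^{-1/2}z)
\]
has Jacobian $\omega=\alpha^{5/8-N/2}$ and satisfies $\alpha\,\Pi\circ T_\alpha=\Pi$. Hence
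\begin{equation}\label{dom}
(\rho\psi^2)\circ T_\alpha\to e^{-\Pi}\ \text{ locally uniformly},\qquad(\rho\psi^2)\circ T_\alpha\le Ce^{-\Pi}.
\end{equation}
The function $e^{-\Pi}$ is integrable on $\R^N$, since $\int e^{-x^4y^2}dx=C|y|^{-1/2}$. So $\int\rho\psi^2$ and $\int m\rho\psi^2$ both equal $(1+o(1))\,\omega\int e^{-\Pi}$.

The derivative of $\chi_1$ makes an exponentially small contribution to $\int\rho|\nabla\psi|^2$. For the derivative of $\chi_0$ we integrate first in $y$ and $z$, and find
\begin{equation}\label{small}
\int\rho|\nabla\psi|^2\le C\alpha^{\frac2{25}}\,\alpha^{-\frac{N-1}2}\int_{\alpha^{-1/25}}^{2\alpha^{-1/25}}\frac{dx}{x^2}+Ce^{-c\alpha}\le C\alpha^{-\frac1{200}}\,\omega .
\end{equation}
Now \eqref{picone} gives
\begin{equation}\label{avg}
\int u\rho\psi^2\ge(1-o(1))\int\rho\psi^2 ,
\end{equation}
and (i) follows.
\end{proof}

\begin{proof}[Proof of (ii)]
Since $\rho\psi^2\le C$, \eqref{avg} implies that $I:=\int_\Omega u\ge c\alpha^{5/8-N/2}$. Also $\int u^2=\int mu\le CI$. Taking $\zeta=m$ in \eqref{weak}, integrating by parts and using (H2), we get
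\[
\alpha\int u|\nabla m|^2=\int_{\partial\Omega}u\frac{\partial m}{\partial\nu}-\int u\Delta m+\int um(u-m)\le CI .
\]
Fix $r>0$. Outside $B_r(0)$ we have $|\nabla m|\ge c|X-X_*|$. So the integral of $u$ outside $B_r(0)\cup B_{R/\sqrt\alpha}(X_*)$ is at most $CR^{-2}I$, with $C$ independent of $R$. By the Cauchy--Schwarz inequality, its integral over $B_{R/\sqrt\alpha}(X_*)$ is at most
\[
C_R\,\alpha^{-N/4}I^{1/2}\le C_R'\,\alpha^{-5/16}I .
\]
Let $\alpha\to\infty$ and then $R\to\infty$.
\end{proof}

\begin{proof}[Proof of (iii)]
Suppose that $u\le M$ along a sequence $\alpha\to\infty$. Fix $r<\frac14$ with $4r^2M\le1$ and $m>0$ in $B_{2r}=B_{2r}(0)$. Put
\[
s=x^2-2y^2,\qquad\Gamma=\{x>\sqrt2\,|y|\},\qquad A=\{r\le|X|\le2r\}.
\]
We derive incompatible bounds for $\int_{\Gamma\cap B_r}us$.

\emph{Step 1: a lower bound.} Let $Q\subset\R^N$ be a fixed ball. On $T_\alpha Q$ we have $\psi=1$ and $\rho\ge c$. So \eqref{picone} with $\xi=\psi$ gives $\int_{T_\alpha Q}|\nabla\log w|^2\le C\omega$. Therefore $\nabla(\log w\circ T_\alpha)\to0$ in $L^2(Q)$. By Poincar\'e's inequality there are constants $b_\alpha>0$ such that $(u\circ T_\alpha)/b_\alpha\to e^{-\Pi}$ locally in measure. They are bounded because $u\le M$. Along a subsequence, then, $u\circ T_\alpha\to be^{-\Pi}$ almost everywhere. By \eqref{dom}, \eqref{avg} and dominated convergence, $b>0$. Since $\alpha^{1/4}s\circ T_\alpha\to x^2$, Fatou's lemma gives
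\begin{equation}\label{lb}
\int_{\Gamma\cap B_r}us\ge c\,\alpha^{-1/4}\omega=c\,\alpha^{3/8-N/2}.
\end{equation}

\emph{Step 2: the mass in $A$.} By (i), $\phi(0)=0$. By Lemma \ref{regular}, the minimum of $\phi+m/2$ over $\Ob$ is attained only in $\cC$, and hence only at $0$. It follows that $\phi>0$ on $\{m\le1\}\setminus\{0\}$. So there is $\beta>0$ such that $u$ is exponentially small on $A\cap\{m\le1+2\beta\}$.

For $\zeta\in C^{1,1}$ with compact support in $\Omega$, \eqref{weak} reads
\begin{equation}\label{dual}
\int uL\zeta=\int u(u-m)\zeta .
\end{equation}
Take $\zeta=F(m)$ with $F(t)=((t-1-\beta)^+)^3$. Using $F''\ge0$, $F(m)\le CF'(m)$ and $u\le M$, we obtain
\[
\int uF'(m)\big(\alpha|\nabla m|^2-C_1\big)\le0
\]
for a constant $C_1$. The set $\{m>1+\beta,\ \alpha|\nabla m|^2<2C_1\}$ lies within distance $C\alpha^{-1/2}$ of $X_*$. Hence $\alpha\int uF'(m)|\nabla m|^2\le C\alpha^{-N/2}$. As $F'(m)|\nabla m|^2\ge c$ on $A\cap\{m\ge1+2\beta\}$, we conclude that
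\begin{equation}\label{annulus}
\alpha\int_Au\le C\alpha^{-N/2}.
\end{equation}

\emph{Step 3: an upper bound.} In $\Gamma\cap B_{2r}$ we have
\[
\nabla m\cdot\nabla s=2x(25x^{24}-26x^{25})+16y^4\ge0,\qquad\Delta s=-2,\qquad|\nabla s|^2\ge4s .
\]
Thus $L(s^2)=2|\nabla s|^2+2sLs\ge4s$ there. Let $\chi$ be a cutoff function equal to $1$ on $B_r$ and supported in $B_{2r}$. The function $\zeta=\chi s^2\mathbf 1_\Gamma$ is $C^{1,1}$. By \eqref{dual} and \eqref{annulus},
\[
4\int_\Gamma u\chi s\le M\int_\Gamma u\chi s^2+C\alpha\int_Au\le\int_\Gamma u\chi s+C\alpha^{-N/2}.
\]
This contradicts \eqref{lb}.
\end{proof}

\section{Proofs of Theorems \ref{main5} and \ref{main6}}\label{sec:4}

Both theorems follow from one local statement.

\begin{proposition}\label{profile}
Assume \eqref{decay}. Let $x_0\in\fM$ have type $a$, and put $H=m(x_0)-m$. Let $g_\alpha\to g$ in $C(\Ob)$. Suppose that $0<U\le u$ and that
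\[
\nabla\cdot(\nabla U-\alpha U\nabla m)+U(g_\alpha-U)=0
\]
with the no-flux condition. Then $U-2^{|a|}g(x_0)^+e^{-\alpha H}\to0$ uniformly in a neighborhood of $x_0$.
\end{proposition}

Fix a small neighborhood $\cO$ of $x_0$, and set
\[
Z(\alpha)=\int_\cO e^{-\alpha H},\qquad d\mu=Z(\alpha)^{-1}e^{-\alpha H}\mathbf 1_\cO\,dx .
\]
We write $\|\cdot\|$ for the norm of $L^2(\mu)$. The following lemma is proved in Appendix B.

\begin{lemma}\label{poincare}
If $\cO$ is small, then $\cC\cap\overline\cO=\{x_0\}$, and there are $c_0,T,\delta>0$ such that
\[
Z(\alpha)=(c_0+o(1))\alpha^{-|a|},\qquad\mu\{\alpha H\le T\}\ge\tfrac34,\qquad\|\xi\|^2\le C\alpha^{-\delta}\|\nabla\xi\|^2 .
\]
The last inequality holds for all Lipschitz $\xi$ with compact support in $\cO$ and $\mu\{\xi=0\}\ge\frac12$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{profile}]
Put $v=Ue^{\alpha H}$, so that $Lv+(g_\alpha-U)v=0$ with the Neumann condition.

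\emph{Step 1: localization.} Since $\fM\subset\cC$, \eqref{decay} gives $\phi\ge\gamma>0$ on $\partial\cO$. Choose $G\in C^1(\R)$ with $0<G'\le\frac34$, with $G'=\frac34$ near $m(x_0)$, and with oscillation less than $\gamma$ on $m(\Ob)$. The inequality $\phi+G(m)\ge G(m(x_0))$ holds on $\partial\cO$ and at $x_0$. By Lemma \ref{regular} it holds throughout $\cO$. Thus $\phi\ge\frac34H$ near $x_0$.

Let $0\le\chi\le1$ be a cutoff function supported in this smaller neighborhood and equal to $1$ near $x_0$. Since $v^2e^{-\alpha H}\le u^2e^{\alpha H}$ and $2\phi-H\ge H/2$ there, \eqref{upper} gives
\begin{equation}\label{cut}
\int(1+v^2)|\nabla\chi|^2\,d\mu\le e^{-c\alpha}.
\end{equation}
For $k\ge0$ let $z_k=\chi(v-k)^+$. Testing the equation with $\chi^2(v-k)^+$, we get
\begin{equation}\label{energy}
\|\nabla z_k\|^2\le C\int\chi^2v(v-k)^+d\mu+e^{-c\alpha}.
\end{equation}
Let $M=M_\alpha$ be a median of $v$, so that $\mu\{v\le M\}\ge\frac12$ and $\mu\{v\ge M\}\ge\frac12$. By Lemma \ref{poincare},
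\begin{equation}\label{iter}
\|z_k\|^2\le C\alpha^{-\delta}\int\chi^2v(v-k)^+d\mu+Ce^{-c\alpha}\qquad\text{for }k\ge M .
\end{equation}

\emph{Step 2: $M$ is bounded.} Take $k=M$ in \eqref{iter} and use $v(v-M)^+\le2((v-M)^+)^2+M^2$. This gives $\|z_M\|\le C(M+1)$, hence $\|\chi v\|\le C(M+1)$. Then \eqref{energy} with $k=0$ and \eqref{cut} give $\|\chi\nabla v\|\le C(M+1)$. Testing the equation with $\chi^2$, we obtain
\begin{equation}\label{balance}
\int\chi^2(g_\alpha-U)v\,d\mu=2\int\chi\nabla v\cdot\nabla\chi\,d\mu=o(1)\,(M+1).
\end{equation}
So $\int\chi^2Uv\,d\mu\le C(M+1)$. On the set $\{v\ge M,\ \alpha H\le T\}$, which has $\mu$-measure at least $\frac14$, we have $\chi^2Uv\ge M^2e^{-T}$. Therefore $M\le C$.

\emph{Step 3: $v$ is close to $M$.} We use finitely many steps of De Giorgi's iteration. Fix $\epsilon>0$ and an integer $n$ with $n\delta\ge N+2$, and let $k_j=M+j\epsilon/n$. Then $v(v-k_j)^+\le C_\epsilon((v-k_{j-1})^+)^2$, so \eqref{iter} gives
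\[
\|z_{k_j}\|^2\le C_\epsilon\alpha^{-\delta}\|z_{k_{j-1}}\|^2+Ce^{-c\alpha},\qquad j=1,\dots,n .
\]
Hence $\|z_{M+\epsilon}\|^2\le C_\epsilon\alpha^{-N-2}$. Fix a neighborhood $\cO_1$ of $x_0$ such that $\chi=1$ near $\overline{\cO}_1$. Apply \eqref{local} with $p=2$ to the subsolution $(v-M-\epsilon)^+$. Since $dx\le Ce^{\alpha H(x)}d\mu$ on $B_{1/\alpha}(x)$, we find
\[
v\le M+\epsilon+C_\epsilon\alpha^{-1}e^{\alpha H/2}\quad\text{in }\cO_1 .
\]
In particular $U$ is bounded in $\cO_1$, and by \eqref{decay} also in $\cO$.

We can now argue from below. Suppose $M>\epsilon$. For $0\le k\le M$ we have $-L(k-v)^+\le C$ in $\cO$. The test function $\chi^2(k-v)^+$ and Lemma \ref{poincare} give \eqref{iter} with $(k-v)^+$ in place of $(v-k)^+$. For $k_j=M-j\epsilon/n$ we have $v(k_j-v)^+\le C_\epsilon((k_{j-1}-v)^+)^2$. The same iteration therefore yields
\[
v\ge M-\epsilon-C_\epsilon\alpha^{-1}e^{\alpha H/2}\quad\text{in }\cO_1 .
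\]
This is trivial if $M\le\epsilon$. Since $\epsilon$ is arbitrary,
\begin{equation}\label{close}
|U-Me^{-\alpha H}|\le o(1)\,e^{-\alpha H/2}\quad\text{uniformly in }\cO_1 .
\end{equation}

\emph{Step 4: the limit of $M$.} The left side of \eqref{balance} equals $Z(\alpha)^{-1}\int\chi^2(g_\alpha-U)U\,dx$. The part of this integral outside $\cO_1$ is exponentially small. Moreover, $Z(2\alpha)/Z(\alpha)\to2^{-|a|}$ and $Z(\alpha/2)\le CZ(\alpha)$. By \eqref{close}, every limit point $M_\infty\ge0$ of $M$ satisfies
\[
g(x_0)M_\infty-2^{-|a|}M_\infty^2=0 .
\]
If $g(x_0)\le0$, then $M_\infty=0$. Suppose $g(x_0)>0$. The identity \eqref{picone} for the equation of $U$ gives
\[
\int\big(|\nabla\chi|^2+(U-g_\alpha)\chi^2\big)\,d\mu\ge0 .
\]
Hence $\liminf\sup_\cO U\ge g(x_0)$, and \eqref{close} rules out $M_\infty=0$. In both cases $M\to2^{|a|}g(x_0)^+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main5}]
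Apply Proposition \ref{profile} at each $x_j$ with $U=u$ and $g_\alpha=m$. Away from the $x_j$, both $u$ and the claimed profile tend to zero uniformly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main6}]
After dividing $U_\alpha,V_\alpha,m,d_2$ by $d_1$, we may take $d_1=1$. The function $U_\alpha$ is a lower solution of the equation for $u$, and large multiples of $e^{\alpha m}$ are upper solutions. By uniqueness, $U_\alpha\le u$. So by Theorem \ref{main5}, $U_\alpha$ is bounded and tends to zero in every $L^p$ with $p<\infty$.

The maximum principle gives $V_\alpha\le\max m$. By $W^{2,p}$ estimates, subsequences of $V_\alpha$ converge in $C^{1+\beta}(\Ob)$ to nonnegative solutions of the equation for $\theta$. Dividing the equation for $V_\alpha$ by $V_\alpha$ and integrating, we get $\int V_\alpha\ge\int m-\int U_\alpha$. So each limit is nonzero, and equals $\theta$. It remains to apply Proposition \ref{profile} with $g_\alpha=m-V_\alpha$.
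\end{proof}

\section{Concluding Remarks}\label{sec:5}

Conjecture \ref{conj} is true for generic $m$ in all dimensions. In dimension one it is true whenever the local maxima are strict, if the concentration set is understood as a closure. For $N\ge2$ it fails already for polynomials with two critical points. The deciding quantity is the local eigenvalue $\sigma_\alpha$ at the critical points outside the summits.

Some questions are not answered here. Theorem \ref{main4}(iii) characterizes exponential decay. In the borderline case $\liminf\sigma_\alpha=0$, we do not decide when $u$ tends to zero at a slower rate. We have not computed the best constant $\gamma$ in \eqref{decay}.

Non-strict maxima, which were left open in \cite{Lam1}, are covered by \eqref{lower} and by Theorems \ref{main1} and \ref{main4}. However, we do not determine the profile along a ridge, nor at a strict maximum which has no type in the sense of Definition \ref{type}.

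\section{Appendix A}

\begin{proof}[Proof of Lemma \ref{hardy}]
A $C^1$ change of coordinates alters the integrals defining $\lambda_\alpha$ only by bounded factors, so we may work in a chart.

(i) Near a point outside $\cC$ there are coordinates, flattening $\partial\Omega$ if necessary, in which $\partial_im\ge c>0$ for some $i$. At a boundary point we take $i<N$ if the tangential gradient of $m$ is nonzero. Otherwise $\partial m/\partial\nu<0$, and we take $i=N$. For $\xi$ supported in the chart, integration by parts gives
\[
c\alpha\int e^{\alpha m}\xi^2\le\int\xi^2\,\partial_ie^{\alpha m}\le2\int e^{\alpha m}|\xi|\,|\partial_i\xi| ,
\]
because the boundary term, if there is one, is nonpositive. Now apply the Cauchy--Schwarz inequality.

(ii) We integrate along escaping lines, as in Derridj's criterion for subellipticity (see \cite[Section 2]{DH}). Consider first one transit point, and shrink its box $Q$ slightly. Let $I$ be one of the distinguished segments, with parameter $t$, and let $f=m|_I$. Since $f$ has no local maximum, there is $t_0\in\overline I$ such that $f$ decreases strictly to the left of $t_0$ and increases strictly to the right. If $I=[0,r)$, then $t_0=0$.

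Let $\xi$ have compact support in $Q$. For $t>t_0$,
\[
\xi(t)^2e^{\alpha f(t)}\le\int_t^re^{-\alpha[f(t')-f(t)]}\,dt'\int_I(\partial_t\xi)^2e^{\alpha f},
\]
and a similar bound holds for $t<t_0$. Therefore
\[
\int_I\xi^2e^{\alpha f}\le\tau_\alpha(I)\int_I(\partial_t\xi)^2e^{\alpha f},\qquad\tau_\alpha(I)=\iint_{I\times I}e^{-\alpha|f(t')-f(t)|}\,dt\,dt' .
\]
As $f$ takes each value at most twice, $\tau_\alpha(I)$ decreases to zero as $\alpha\to\infty$. It depends continuously on $I$, so the convergence is uniform by Dini's theorem. Thus $\lambda_\alpha(Q)\to\infty$.

Cover a compact set of transit points by finitely many such boxes. Choose smooth $\chi_j$ supported in them, with $\sum\chi_j^2=1$ on a neighborhood $\cO$ of the set. For $\xi$ supported in $\cO$ we have $\sum|\nabla(\chi_j\xi)|^2\le|\nabla\xi|^2+C\xi^2$. Hence $\lambda_\alpha(\cO)\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
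The coordinates in the proof of Lemma \ref{hardy}(i) show that every point outside $\cC$ is a transit point. In both cases the local maxima are strict and finite in number, so they are summits. Let $x_0\in\cC$ be any other point. It has a neighborhood without local maximum points.

Suppose that $x_0\in\Omega$ and $D^2m(x_0)$ has a positive eigenvalue, or that $x_0\in\partial\Omega$ and the Hessian of $m|_{\partial\Omega}$ has one. Then $m$ is strictly convex along the lines of one coordinate, which is tangential in the second case. So $x_0$ is a transit point.

In the remaining cases of (i), there are smooth coordinates $(z,t)\in\R^{N-1}\times\R$ centered at $x_0$ with $\nabla_zm=0$ and $D_z^2m<0$ at $x_0$. If $x_0\in\partial\Omega$, then $\Ob$ is given by $t\ge0$. Let $z(t)$ be the $C^2$ curve on which $\nabla_zm=0$. By Taylor's formula,
\[
m(z(t)+z',t)=g(t)-z'\cdot A(z',t)z',
\]
where $A$ is a positive definite symmetric matrix of class $C^1$. In the $C^1$ coordinates $y'=A^{1/2}z'$ and $t$ we have $m=g(t)-|y'|^2$. A local maximum of $g$ would give one of $m$. So there is none, and $x_0$ is a transit point.

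In case (ii), (H2) implies $\nabla m(x_0)=0$, so $\Delta m(x_0)>0$ by (H4). The only situation not yet covered is that $x_0\in\partial\Omega$ and $D^2m(x_0)(\nu,\nu)>0$. Then $m$ is strictly convex along the inner normals near $x_0$, with nonnegative initial slope by (H2). It is thus strictly increasing along them, and $x_0$ is a transit point.
\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Lemma \ref{poincare}]
We use the coordinates of Definition \ref{type}, and put $E=\sum a_iy_i\partial_i$. This vector field is tangent to $\partial\Sigma$. By homogeneity, $P$ is comparable to $\sum|y_i|^{1/a_i}$. Take $\cO$ so small that $P/2\le H\le2P$ and $EH\ge H/2$ on $\overline\cO$. Then $x_0$ is the only point of $\cC$ in $\overline\cO$.

Substitute $y_i=\alpha^{-a_i}\tilde y_i$ and use dominated convergence. This gives the asymptotics of $Z(\alpha)$. It also shows that, for a large fixed $\tau$, the box
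\[
R=\{y\in\Sigma:|y_i|\le\tau\alpha^{-a_i}\text{ for all }i\}
\]
satisfies $\mu(R)\ge\frac34$. On $R$ we have $\alpha H\le T$ for some constant $T$. Enlarging $\tau$, we may assume that $\alpha H\ge4|a|+5$ on $\cO\setminus R$.

Let $\delta=\min\{1,2a_1,\dots,2a_N\}$. Then $|y|^2\le CH^\delta\le C\alpha^{-\delta}(1+\alpha H)$. Integrating the divergence of $\xi^2e^{-\alpha H}E$ over $\Sigma$, we get
\begin{align*}
\int\Big(\frac{\alpha H}2-|a|\Big)\xi^2e^{-\alpha H}dy&\le2\int|\xi|\,|E\xi|\,e^{-\alpha H}dy\\
&\le\int\Big(\frac{1+\alpha H}4\,\xi^2+C\alpha^{-\delta}|\nabla\xi|^2\Big)e^{-\alpha H}dy .
\end{align*}
Consequently
\[
\|\xi\|^2\le C\int_R\xi^2\,d\mu+C\alpha^{-\delta}\|\nabla\xi\|^2 .
\]
On $R$ the weight $e^{-\alpha H}$ lies between $e^{-T}$ and $1$, and $\mu(R\cap\{\xi=0\})\ge\frac14$. So $\xi$ vanishes on a fixed proportion of $R$. Poincar\'e's inequality on the box gives
\[
\int_R\xi^2\,d\mu\le C(\operatorname{diam}R)^2\|\nabla\xi\|^2\le C\alpha^{-\delta}\|\nabla\xi\|^2 ,
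\]
which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC} F. Belgacem and C. Cosner:
\emph{The effects of dispersal along environmental gradients on the dynamics of populations in heterogeneous environment}, Canad. Appl. Math. Quart. 3, 379--397 (1995).

\bibitem{CL2} C. Cosner and Y. Lou:
\emph{Does movement toward better environments always benefit a population?}, J. Math. Anal. Appl. 277, 489--503 (2003).

\bibitem{CCL} R.S. Cantrell, C. Cosner and Y. Lou:
\emph{Advection-mediated coexistence of competing species}, Proc. Roy. Soc. Edinburgh Sect. A 137, 497--518 (2007).

\bibitem{L} Y. Lou:
\emph{Some challenging mathematical problems in evolution of dispersal and population dynamics}, Lecture Notes in Math. 1922, Springer, 171--205 (2008).

\bibitem{Lam1} K.-Y. Lam:
\emph{Concentration phenomena of a semilinear elliptic equation with large advection in an ecological model}, J. Differential Equations 250, 161--181 (2011); arXiv:1003.5632.

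\bibitem{CL} X. Chen and Y. Lou:
\emph{Principal eigenvalue and eigenfunctions of an elliptic operator with large advection and its application to a competition model}, Indiana Univ. Math. J. 57, 627--657 (2008).

\bibitem{LN} K.-Y. Lam and W.-M. Ni:
\emph{Limiting profiles of semilinear elliptic equations with large advection in population dynamics}, Discrete Contin. Dyn. Syst. 28, 1051--1067 (2010).

\bibitem{Lam2} K.-Y. Lam:
\emph{Limiting profiles of semilinear elliptic equations with large advection in population dynamics II}, SIAM J. Math. Anal. 44, 1808--1830 (2012).

\bibitem{CLL} X. Chen, K.-Y. Lam and Y. Lou:
\emph{Dynamics of a reaction-diffusion-advection model for two competing species}, Discrete Contin. Dyn. Syst. 32, 3841--3859 (2012).

\bibitem{LN2} K.-Y. Lam and W.-M. Ni:
\emph{Advection-mediated competition in general environments}, J. Differential Equations 257, 3466--3500 (2014).

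\bibitem{KW} F. Kong and J. Wei:
\emph{Existence and stability of localized patterns in the population models with large advection and strong Allee effect}, arXiv:2201.12422.

\bibitem{JT} J.-L. Journ\'e and J.-M. Tr\'epreau:
\emph{Hypoellipticit\'e sans sous-ellipticit\'e: le cas des syst\`emes de $n$ champs de vecteurs complexes en $(n+1)$ variables}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles, \'Ecole Polytechnique (2005--2006).

\bibitem{DH} M. Derridj and B. Helffer:
\emph{Subelliptic estimates for some systems of complex vector fields: quasihomogeneous case}, arXiv:math/0611926.

\bibitem{BP} G. Barles and B. Perthame:
\emph{Exit time problems in optimal control and vanishing viscosity method}, SIAM J. Control Optim. 26, 1133--1148 (1988).

\bibitem{Ag} S. Agmon:
Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations, Princeton University Press (1982).

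\bibitem{GT} D. Gilbarg and N.S. Trudinger:
Elliptic Partial Differential Equations of Second Order, 2nd edition, Springer (1983).

\end{thebibliography}
\end{document}
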